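\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}

\keywords{isolated hypersurface singularity, Tjurina algebra, weighted homogeneous singularity, matrix factorization}
\subjclass[2020]{Primary 32S25; Secondary 13C14, 13D02}

\begin{document}

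\title[The Syzygies of the Tjurina Algebra]{The Syzygies of the Tjurina Algebra of a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martsinkovsky conjectured in 1991 that an isolated hypersurface singularity is weighted homogeneous if and only if its Tjurina algebra and its residue field have isomorphic high syzygies, and he proved the ``only if'' part. We prove the converse for all hypersurfaces of dimension three. In arbitrary dimension, we prove it when the corank is at most four, when the tangent cone is general, and for all ordinary multiple points whose multiplicity exceeds the dimension. The main step is a formula $\tau(f)=|\det(1+A)|$, where the matrix $A$ is obtained from an isomorphism between the syzygies.
\end{abstract}

\maketitle

\section{Introduction}

Two basic invariants of a function $f\in\OO_n=\C[[x_1,\dots,x_n]]$ with an isolated singularity are the Milnor and Tjurina numbers,
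\[
\mu(f)=\dim_\C\frac{\OO_n}{Jf},\qquad \tau(f)=\dim_\C T_f,\qquad T_f=\frac{\OO_n}{\langle f\rangle+Jf},
\]
where $Jf$ is generated by the partial derivatives $f_i=\partial f/\partial x_i$. By a theorem of Saito \cite{saito}, they coincide exactly when $f$ becomes a weighted homogeneous polynomial after a change of coordinates. In this case we say that $f$ is \emph{weighted homogeneous}. We always assume $f\in\m^2$, where $\m$ is the maximal ideal of $\OO_n$.

Martsinkovsky \cite{mart2} conjectured that a complete isolated Cohen-Macaulay singularity $R$ of dimension at least two is graded if and only if the residue field and the transpose of the module of K\"ahler differentials have isomorphic high syzygies. When $R=\OO_n/\langle f\rangle$, this transpose is the Tjurina algebra $T_f$. Thus, for hypersurfaces, the conjecture says that $f$ is weighted homogeneous if and only if
\begin{equation}\tag{M}\label{M}
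\Syz_i^R(T_f)\cong\Syz_j^R(\C)\quad\text{for some } i,j\ge n.
\end{equation}
Weighted homogeneous hypersurfaces satisfy \eqref{M} by \cite{mart2}, and Herzog and Martsinkovsky \cite{hm} extended this implication to complete intersections. For surfaces, the question is closely related to an earlier conjecture on the Auslander module, studied in \cite{behnke,mart1,yk}; in particular, \cite{mart1} treats the equations $x_3^k+g(x_1,x_2)$. As far as we know, the converse has not been proved for hypersurfaces of any dimension greater than two. The difficulty is to obtain an Euler vector field from an isomorphism on which no condition is imposed.

We recall that the corank of $f$ is the corank of its Hessian matrix at the origin. Our main results are the following.

\begin{teo}\label{teoA}
Let $f\in\OO_n$ have an isolated singularity of corank at most $4$. Then $f$ is weighted homogeneous if and only if it satisfies \eqref{M}. In particular, the conjecture holds for every hypersurface of dimension at most three.
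\end{teo}

\begin{teo}\label{teoB}
Let $f\in\OO_n$ have multiplicity $m\ge3$, and assume that its initial form $\varphi$ has an isolated singularity. Assume also that either $m\ge n$, or $\varphi$ belongs to a certain nonempty Zariski open set of forms of degree $m$. Then $f$ is weighted homogeneous if and only if it satisfies \eqref{M}.
\end{teo}

The open set is described in the proof, and there is no condition on the higher order terms of $f$. We do not settle the remaining hypersurfaces of corank at least $5$; Remark \ref{rem:final} identifies the missing step.

The proofs use the fact that $T_f$ is annihilated by the whole family
\[
F=f+u_1f_1+\dots+u_nf_n.
\]
Under \eqref{M}, this gives a deformation of the matrix factorization of the residue field. Its linear part is an $n\times n$ matrix $A$, and we show that, for $f\in\m^3$ and any $n$,
\[
\tau(f)=|\det(1+A)|.
\]
When $n\le4$, Gorenstein duality in $\OO_n/Jf$ forces the deformation to come from a point $z(u)$ of the hypersurface $F=0$. From $z(u)$ we construct a smooth germ on which $f$ has Milnor number $|\det(1+A)|$, and whose Milnor algebra is a quotient of $T_f$. Comparing lengths, this germ must be the whole space.

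\section{The matrix factorization of the Tjurina algebra}

Let $P$ be a formal power series ring over $\C$ and let $w$ be in its maximal ideal. A \emph{matrix factorization} of $w$ is a $\mathbb Z/2$-graded finite free module $E$ with an odd endomorphism $D$ such that $D^2=w$. The shift $E[1]$ is obtained by exchanging the parities. We write $[\ ,\ ]$ for the graded commutator, so that $\End(E)$ is a complex with differential $[D,\ ]$. The factorization is \emph{reduced} if the entries of $D$ are nonunits. We use the following standard facts (see \cite{buchweitz,eisenbud,orlov,yoshino}).

\begin{enumerate}
\item[(i)] Each factorization is the direct sum of a reduced one and a contractible one. A homotopy equivalence between reduced factorizations is an isomorphism.
\item[(ii)] If $w\ne0$ and $S=P/\langle w\rangle$, the homotopy category of factorizations is equivalent to the singularity category $D^b(S)/\mathrm{Perf}(S)$, and it has the Krull-Schmidt property. Up to shift, $\RHom_S(\ ,S)$ corresponds to the transposition of $D$.
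\item[(iii)] Let $M$ be a finite $S$-module and $(G,d)$ a finite free resolution of $M$ over $P$. There are endomorphisms $\sigma_j$ of $G$, of homological degree $2j-1$, such that $(d+\sigma_1+\sigma_2+\cdots)^2=w$. Any such factorization corresponds to $M$ in (ii), and we denote it by $M^{\st}$. Its reduced part gives the periodic part of the minimal resolution of $M$ over $S$.
\end{enumerate}
Hence \eqref{M} means that $T_f^{\st}$ is homotopy equivalent to $\C^{\st}$ or to $\C^{\st}[1]$.

Let $\Lambda$ be the exterior algebra over $\C$ on $e_1,\dots,e_n$. We denote by $\varepsilon_i$ the multiplication by $e_i$ and by $\iota_i$ the corresponding contraction. For $a,b\in P^n$, the Koszul factorization of $\sum a_ib_i$ is
\[
K(a,b)=\sum_{i=1}^n(a_i\iota_i+b_i\varepsilon_i),
\]
acting on $\Lambda\otimes P$. The algebra $\End(\Lambda)$ is the Clifford algebra on the $\iota_i,\varepsilon_i$. Let $\dagger$ be the antiautomorphism which fixes these generators, so $K(a,b)^\dagger=K(a,b)$. The automorphism which exchanges $\iota_i$ and $\varepsilon_i$ is the conjugation by an even or odd element. This conjugation takes $K(a,b)$ to $K(b,a)$, and it takes the transpose of any matrix $\alpha$ to $\alpha^\dagger$.

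For instance, if $f=\sum w_ix_if_i$ with $w_i>0$ and $a=(w_1x_1,\dots,w_nx_n)$, then $T_f^{\st}=K(df,a)$ and $\C^{\st}=K(a,df)$. This recovers the implication proved in \cite{mart2}, so from now on we only consider the converse.

In the rest of this section and in the next two, $f$ has an isolated singularity and multiplicity $m\ge3$. We write
\[
f=\sum_i x_ib^0_i,\qquad b^0_i=\sum_jc_{ij}x_j,\qquad c_{ij}\in\m^{m-2},
\]
and put $D_0=K(x,b^0)$, which represents $\C^{\st}$. The following lemma is well known (see \cite{dyckerhoff}).

\begin{lem}\label{lem:H}
The cohomology $H$ of $(\End(\Lambda)\otimes\OO_n,[D_0,\ ])$ is the exterior algebra over $\C$ on the classes of
\[
\theta_i=\iota_i-\sum_jc_{ij}\varepsilon_j,\qquad i=1,\dots,n.
\]
On the part $H^p$ of exterior degree $p$, the map $\dagger$ is the multiplication by $(-1)^{p(p-1)/2}$.
\end{lem}

\begin{proof}
We have $[D_0,\varepsilon_i]=x_i$ and $[D_0,\theta_i]=0$. The ordered monomials $\varepsilon_J\theta_I$ form a basis over $\OO_n$. Thus the complex is a direct sum of Koszul complexes on $x_1,\dots,x_n$, and the classes of the $\theta_I$ form a basis of $H$. The scalar $[\theta_i,\theta_j]=-c_{ij}-c_{ji}$ belongs to $\m$, so it is a coboundary. The last statement follows from $\theta_i^\dagger=\theta_i$.
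\end{proof}

From now on, $P=\OO_n[[u_1,\dots,u_n]]$, $\uu=\langle u_1,\dots,u_n\rangle$ and $F=f+\sum u_if_i$. The use of a general linear combination of equations is familiar from the theory of complete intersections (see \cite{bw}). By a \emph{deformation of $D_0$} we mean a factorization $D$ of $F$ on $\Lambda\otimes P$ such that $D|_{u=0}=D_0$.

\begin{prop}\label{prop:def}
If $f$ satisfies \eqref{M}, then there is a deformation $D$ of $D_0$ which is homotopy equivalent, up to shift, to $T_f[[u]]^{\st}$. For any such $D$ there is an even invertible matrix $g$ over $P$ with
\[
D^\dagger=gDg^{-1}.
\]
\end{prop}

\begin{proof}
Let $S=P/\langle F\rangle$ and $\mathbf T=T_f[[u]]$, which is an $S$-module. We construct $\mathbf T^{\st}$ as in (iii) from $G\otimes P$, where $G$ is a resolution of $T_f$ over $\OO_n$. Its restriction to $u=0$ is $T_f^{\st}$. By (i) and \eqref{M}, after a shift if necessary, the reduced part of $\mathbf T^{\st}$ restricts to a factorization isomorphic to $D_0$. This gives $D$.

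Consider the Koszul complex of $f_1,\dots,f_n$ over $S$. It has the same homology as the Koszul complex of $F,f_1,\dots,f_n$ over $P$. Since $f_1,\dots,f_n$ is a regular sequence, this is the homology of the multiplication by $f$ on $(\OO_n/Jf)[[u]]$. Thus there are only two nonzero homology modules, $H_0=\mathbf T$ and
\[
H_1=\Hom(T_f,\OO_n/Jf)[[u]]\cong\Ext^n_P(\mathbf T,P)\cong\Ext^{n-1}_S(\mathbf T,S).
\]
The module $\mathbf T$ is Cohen-Macaulay of codimension $n-1$ over the Gorenstein ring $S$, so $H_1\cong\RHom_S(\mathbf T,S)[n-1]$. As the Koszul complex is perfect, in the singularity category we get
\[
\mathbf T\cong H_1[2]\cong\RHom_S(\mathbf T,S)[n+1].
\]

By (i) and (ii), $D^\dagger=\pm gDg^{-1}$ for some invertible $g$ which is even or odd. The parity operator $\pi$ conjugates $D$ to $-D$, so we can take the sign to be $+$. Then $g_0=g|_{u=0}$ commutes with $D_0$. If $g$ were odd, $\pi g_0$ would be an odd invertible cocycle. This is impossible, because $H\neq0$ and its odd elements are nilpotent.
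\end{proof}

\section{The Tjurina number}

For $\alpha\in\End(\Lambda)\otimes\OO_n$, let $\ell_i(\alpha)\in\C$ be the coefficient of $1\in\Lambda$ in $\alpha(e_i)$, evaluated at $x=0$. Since $D_0$ is reduced, $\ell_i$ vanishes on coboundaries. On $H$ it gives the coefficient of $\theta_i$. To a deformation $D$ of $D_0$ we associate the matrix
\[
A(D)=(A_{ij}),\qquad A_{ij}=-\ell_i\left(\frac{\partial D}{\partial u_j}\Big|_{u=0}\right).
\]
It does not change when $D$ is conjugated by a matrix congruent to $1$ modulo $\uu$. If $D\equiv K(x-z(u),b)$ modulo $\uu^2$, then $A(D)$ is the Jacobian matrix of $z$ at $0$.

\begin{teo}\label{teo:tau}
Assume that $f$ satisfies \eqref{M}, and let $D$ be as in Proposition \ref{prop:def}. Then
\[
\det(1+A(D))=\pm\tau(f).
\]
\end{teo}

To prove the theorem we use the trace of Kapustin and Li \cite{kl}, written with arbitrary homotopies as in Murfet \cite{murfet}. We include proofs of the properties that we need. Let $(E,D)$ be a factorization over $\OO_n$, either of $f$ or of $0$, which admits odd endomorphisms $\lambda_i$ with $[D,\lambda_i]=f_i$ for $i=1,\dots,n$. For a cocycle $\alpha\in\End(E)$ we put
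\[
\Tr(\alpha)=\str(\lambda_1\cdots\lambda_n\alpha)\in\OO_n/Jf,
\]
where $\str$ is the supertrace.

\begin{lem}\label{lem:tr}
The element $\Tr(\alpha)$ depends only on the cohomology class of $\alpha$, and not on the choice of the $\lambda_i$.
\end{lem}

\begin{proof}
Modulo $Jf$ the $\lambda_i$ are cocycles, and the supertrace of a graded commutator is zero. This proves the first statement.

Suppose that $\lambda_1$ is replaced by $\lambda_1+\eta$, where $\eta$ is a cocycle, and put $\psi=\eta\lambda_2\cdots\lambda_n\alpha$. Modulo $\langle f_2,\dots,f_n\rangle$, we have $[D,\psi]=0$ and hence $f_1\psi=[D,\lambda_1\psi]$. Therefore $f_1\str(\psi)\in\langle f_2,\dots,f_n\rangle$. Since the $f_i$ form a regular sequence, $\str(\psi)\in\langle f_2,\dots,f_n\rangle$. The same argument applies to the other indices.
\end{proof}

We also recall a result of Scheja and Storch \cite{ss}. Let $g_1,\dots,g_\rho$ be a regular sequence in $\C[[t_1,\dots,t_\rho]]$ with quotient algebra $C$, and write $g_i=\sum M_{ij}t_j$. Then $\det M$ generates the socle of $C$, and
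\begin{equation}\label{eq:ss}
\det(\partial g_i/\partial t_j)=(\dim_\C C)\det M\quad\text{in } C.
\end{equation}
In particular, if $f_i=\sum h_{ij}x_j$, then
\[
\kappa=\det(h_{ij})\,\str(\varepsilon_1\cdots\varepsilon_n\iota_1\cdots\iota_n)=\pm\det(h_{ij})
\]
is nonzero in $\OO_n/Jf$. The next lemma is a version of the formula of Ang\'eniol and Lejeune-Jalabert \cite{alj} for the fundamental class.

\begin{lem}\label{lem:length}
Let $M$ be a finite $\OO_n$-module annihilated by $Jf$, and let $(G,d)$ be a finite free resolution of $M$, considered as a factorization of $0$. Then
\[
\Tr\left(\frac{\partial d}{\partial x_1}\cdots\frac{\partial d}{\partial x_n}\right)=(\dim_\C M)\,\kappa.
\]
\end{lem}

\begin{proof}
Each $f_i$ is null-homotopic on $G$ and each $\partial d/\partial x_i$ is a cocycle, so the left hand side is defined. For a derivation $\partial$ and an even invertible matrix $h$,
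\begin{equation}\label{eq:gauge}
\partial(hdh^{-1})=h\left(\partial d+[h^{-1}\partial h,d]\right)h^{-1}.
\end{equation}
Hence the left hand side does not depend on the bases. Contractible summands contribute zero, so it depends only on $M$. For $M=\C$, we take $d=\sum x_i\iota_i$ and $\lambda_i=\sum h_{ij}\varepsilon_j$, and obtain $\kappa$.

It remains to prove additivity. Given $0\to M'\to M\to M''\to0$, take a resolution $G=G'\oplus G''$ with triangular differential, and homotopies $\lambda_i',\lambda_i''$ for $f_i$ on $G',G''$. The only possibly nonzero block of $f_i-[d,\lambda_i'\oplus\lambda_i'']$ is a chain map $G''\to G'$. It induces zero on homology because $f_iM=0$, so it is null-homotopic. Thus the $\lambda_i$ can be chosen triangular as well, and the supertrace is the sum of the supertraces of the diagonal blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:tau}]
Let $\mathbf D$ be any factorization of $F$. We put
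\[
\lambda_i=\frac{\partial\mathbf D}{\partial u_i}\Big|_{u=0},\qquad
\delta_i=\left(\frac{\partial\mathbf D}{\partial x_i}-\frac{\partial\mathbf D}{\partial u_i}\right)\Big|_{u=0}.
\]
Differentiating $\mathbf D^2=F$, we see that $\lambda_i$ is a homotopy for $f_i$ on $\mathbf D|_{u=0}$ and that $\delta_i$ is a cocycle. We define
\[
\nu(\mathbf D)=\Tr(\delta_1\cdots\delta_n).
\]
By \eqref{eq:gauge}, Lemma \ref{lem:tr} and (i), $\nu$ is invariant under homotopy equivalence. A shift changes at most its sign. We compute $\nu$ in two ways.

First, let $\mathbf D=d+\sigma_1+\sigma_2+\cdots$ be the factorization $T_f[[u]]^{\st}$ on $G\otimes P$, where $(G,d)$ resolves $T_f$ over $\OO_n$. Since $d$ does not depend on $u$, all the components of $\lambda_i$ and of $\delta_i-\partial d/\partial x_i$ have homological degree at least $1$. The component $\lambda_i'$ of degree $1$ of $\lambda_i$ satisfies $[d,\lambda_i']=f_i$. Only the component of degree zero of an endomorphism contributes to its supertrace, so Lemma \ref{lem:length} gives
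\[
\nu(\mathbf D)=\str\left(\lambda_1'\cdots\lambda_n'\frac{\partial d}{\partial x_1}\cdots\frac{\partial d}{\partial x_n}\right)=\tau(f)\,\kappa.
\]

Second, let $\mathbf D=D$ and $A=A(D)$. Then $\ell_i(\delta_j)=(1+A)_{ij}$, so the class of $\delta_j$ is $\sum_i(1+A)_{ij}\theta_i$ modulo $H^3\oplus H^5\oplus\cdots$. Therefore the class of $\delta_1\cdots\delta_n$ is $\det(1+A)\,\theta_1\cdots\theta_n$. Using the homotopies $\sum_jh_{ij}\varepsilon_j$ we get
\[
\Tr(\theta_1\cdots\theta_n)=\det(h_{ij})\,\str(\varepsilon_1\cdots\varepsilon_n\theta_1\cdots\theta_n)=\kappa.
\]
Hence $\nu(D)=\det(1+A)\,\kappa$. Since $\kappa\ne0$, the theorem follows.
\end{proof}

\section{The Euler equation}

In this section we study the equation
\begin{equation}\label{eq:euler}
f(z(u))+\sum_{i=1}^nu_if_i(z(u))=0,
\end{equation}
where $z=(z_1,\dots,z_n)\in\C[[u]]^n$ and $z(0)=0$. If $z$ is invertible, it is an Euler relation for $f$. The first lemma allows us to obtain solutions from deformations of $D_0$, one order at a time. We denote by $U_N$ the space of forms of degree $N$ in $u$.

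\begin{lem}\label{lem:step}
Let $D$ be a deformation of $D_0$, and assume that $D\equiv K(x-z,b)$ modulo $\uu^N$, where $N\ge1$, $z\in\C[[u]]^n$, $z(0)=0$ and $b\in P^n$.
\begin{enumerate}
\item[a)] Equation \eqref{eq:euler} holds modulo $\uu^N$.
\item[b)] After adding elements of $\uu^N$ to the $b_i$, the part of degree $N$ in $u$ of $\beta=D-K(x-z,b)$ is a cocycle. We denote its class by $[\beta]\in H^{\mathrm{odd}}\otimes U_N$.
\item[c)] If $[\beta]\in H^1\otimes U_N$, then there are $\tilde z\in\C[[u]]^n$, $\tilde b\in P^n$ and an even matrix $h$, congruent modulo $\uu^N$ to $z$, $b$ and $1$ respectively, such that $hDh^{-1}\equiv K(x-\tilde z,\tilde b)$ modulo $\uu^{N+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Squaring $D=K(x-z,b)+\beta$, we get
\[
F-\sum_i(x_i-z_i)b_i\equiv[D_0,\beta]\pmod{\uu^{N+1}}.
\]
The substitution $x=z(u)$ gives a). Since $D_0$ is reduced, the left hand side is congruent to $\sum x_iq_i$ with $q_i\in\uu^N$. Replacing $b_i$ by $b_i+q_i$ gives b).

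In c), we have $\beta\equiv\sum v_i\theta_i+[D_0,\gamma]$ modulo $\uu^{N+1}$, where $v_i\in U_N$ and $\gamma$ is even, of degree $N$ in $u$. We take $h=1+\gamma$, $\tilde z_i=z_i-v_i$ and $\tilde b_j=b_j-\sum_iv_ic_{ij}$.
\end{proof}

A solution of \eqref{eq:euler} need not be invertible; for example, $z=0$ is always a solution. However, each solution gives an Euler relation on a smooth germ.

\begin{prop}\label{prop:W}
Let $z$ be a solution of \eqref{eq:euler}, let $A$ be its Jacobian matrix at $0$, and assume $\det(1+A)\ne0$. Let $\rho$ be the number of nonzero eigenvalues of $A$, counted with multiplicity. Then there is a formal immersion $\gamma\colon(\C^\rho,0)\to(\C^n,0)$ such that $g=f\circ\gamma$ satisfies:
\begin{enumerate}
\item[a)] $g\in Jg$ and $f_i\circ\gamma\in Jg$ for all $i$, so $\OO_\rho/Jg$ is a quotient of $T_f$;
\item[b)] $\mu(g)=|\det(1+A)|$.
\end{enumerate}
If $z$ is linear, then $\gamma$ can be chosen linear.
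\end{prop}

\begin{proof}
When $\rho=0$, we have $\OO_\rho/Jg=\C$ and the statement is clear. Let $\rho\ge1$. After the same linear change in $x$ and in $u$, we can assume that $A$ is block diagonal, with an invertible block $A'$ of size $\rho$ and a nilpotent block $L$. We use one prime for the first $\rho$ components of a vector and two primes for the others. Let $t=(t_1,\dots,t_\rho)$ be the coordinates of $\OO_\rho$ and $\n$ its maximal ideal.

Given $w\in\OO_\rho^{\,n-\rho}$ with components in $\n^2$, put $\gamma(t)=z(t,w(t))$. Then $\gamma'\equiv A't$ and $\gamma''\equiv0$ modulo $\n^2$. Thus $\gamma$ is an immersion, and there is a unique vector field $v$ on $(\C^\rho,0)$ with $v(\gamma')=t$. It vanishes at $0$, and its linear part $v_0$ has matrix $(A')^{-1}$. We claim that $w$ can be chosen so that
\begin{equation}\label{eq:inv}
w=v(\gamma'').
\end{equation}
For $w=0$ this holds modulo $\n^2$, and it holds exactly if $z$ is linear. Suppose that we add to $w$ a homogeneous term $w_j$ of degree $j\ge2$. Modulo $\n^{j+1}$, neither $\gamma'$ nor $v$ changes, and $\gamma''$ changes by $Lw_j$. So $w-v(\gamma'')$ changes by $w_j-Lv_0(w_j)$. The operator $Lv_0$ is nilpotent, because $L$ is nilpotent and commutes with $v_0$. Hence \eqref{eq:inv} can be solved degree by degree.

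Now $v(\gamma)=(t,w)$. Substituting $u=(t,w)$ in \eqref{eq:euler}, we obtain
\begin{equation}\label{eq:g}
g+v(g)=0.
\end{equation}
In particular, $g\in Jg$ and $v(Jg)\subset Jg$. Thus $v$ induces a derivation of $C=\OO_\rho/Jg$, which preserves each ideal $\n^jC$.

Let $Y$ be the row vector $(f_1\circ\gamma,\dots,f_n\circ\gamma)$. We differentiate \eqref{eq:euler} with respect to $u$ and then substitute $u=(t,w)=v(\gamma)$. This gives
\begin{equation}\label{eq:Y}
Y+(Y+v(Y))Z=0,
\end{equation}
where $Z$ is the Jacobian matrix of $z$ at $(t,w)$, so $Z\equiv A$ modulo $\n$. By the chain rule, we also have
\begin{equation}\label{eq:chain}
Y'\,d\gamma'+Y''\,d\gamma''=0\quad\text{in } C.
\end{equation}
Assume that the components of $Y$ belong to $\n^jC$. Since $d\gamma'$ is invertible and $d\gamma''$ vanishes at $0$, \eqref{eq:chain} shows that $Y'\equiv0$ modulo $\n^{j+1}C$. By \eqref{eq:Y},
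\[
Y''\equiv-(1+v)(Y'')\,L\pmod{\n^{j+1}C}.
\]
Iterating this congruence and using that $L$ is nilpotent, we get $Y''\equiv0$ modulo $\n^{j+1}C$. By induction and Krull's intersection theorem, $Y=0$ in $C$. This proves a). In particular, $g\in\n^3$ has an isolated singularity.

Finally, we write $v$ as the column vector $Vt$, where $V$ is a matrix with $V(0)=(A')^{-1}$. The derivative of \eqref{eq:g} is
\[
(1+dv)^{T}\,\nabla g=-\Hess(g)\,Vt.
\]
The matrix $1+dv(0)=1+(A')^{-1}$ is invertible, so $\nabla g=Mt$ with
\[
M=-\left((1+dv)^{T}\right)^{-1}\Hess(g)\,V.
\]
Since $\det\Hess(g)$ lies in the socle of $C$, \eqref{eq:ss} gives
\[
\det M=\frac{(-1)^\rho\det\Hess(g)}{\det(1+A')}=\frac{(-1)^\rho\mu(g)}{\det(1+A)}\det M\quad\text{in } C.
\]
As $\det M\ne0$ in $C$, we obtain b).
\end{proof}

\begin{cor}\label{cor:ineq}
In the situation of Proposition \ref{prop:W}, we have $|\det(1+A)|\le\tau(f)$. If equality holds, then $f$ is weighted homogeneous.
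\end{cor}

\begin{proof}
The inequality follows from a) and b). In case of equality, $T_f\cong\OO_\rho/Jg$. Since $f\in\m^3$, the embedding dimension of $T_f$ is $n$, so $\rho=n$. Then $\gamma$ is a change of coordinates, and $\mu(f)=\mu(g)=\tau(f)$.
\end{proof}

\section{Weighted homogeneous singularities}

\subsection{Singularities of corank at most 4}

We first remove the quadratic part of the equation.

\begin{lem}\label{lem:split}
Let $f\in\m^3\subset\OO_n$ have an isolated singularity, with $n\ge1$. If $\tilde f=f(x)+y_1^2+\dots+y_k^2$ satisfies \eqref{M}, then so does $f$.
\end{lem}

\begin{proof}
We can assume $k\ge1$. We have $T_{\tilde f}=T_f$, where the $y_i$ act as zero. By (iii), the factorizations of $\tilde f$ associated to this module and to $\C$ are $T_f^{\st}\otimes K(y,y)$ and $\C^{\st}\otimes K(y,y)$. Setting $y=0$, we obtain a homotopy equivalence of factorizations of $f$,
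\[
\left(T_f^{\st}\oplus T_f^{\st}[1]\right)^{\oplus2^{k-1}}\simeq\left(\C^{\st}\oplus\C^{\st}[1]\right)^{\oplus2^{k-1}}.
\]
By Lemma \ref{lem:H}, the endomorphism ring of $\C^{\st}$ is local. The Krull-Schmidt property implies that $T_f^{\st}$ is equivalent to $\C^{\st}$ or to $\C^{\st}[1]$.
\end{proof}

\begin{prop}\label{prop:four}
Let $n\le4$, and let $f\in\m^3$ have an isolated singularity and satisfy \eqref{M}. Then \eqref{eq:euler} has a solution whose Jacobian matrix $A$ at $0$ satisfies $|\det(1+A)|=\tau(f)$.
\end{prop}

\begin{proof}
Let $D$ be as in Proposition \ref{prop:def}, and assume that $D\equiv K(x-z,b)$ modulo $\uu^N$. This holds for $N=1$, with $z=0$ and $b=b^0$. We choose $b$ and $\beta$ as in Lemma \ref{lem:step} b). We will conjugate $D$, without changing it modulo $\uu^N$, so that $[\beta]\in H^1\otimes U_N$.

Let $g$ be even and invertible, with $D^\dagger=gDg^{-1}$. Since $D^\dagger-D=\beta^\dagger-\beta$, the matrix $g$ commutes with $D$ modulo $\uu^N$. Let $\chi\in\C[X]$ be the characteristic polynomial of $g|_{x=u=0}$. The entries of $\chi(g)$ are nonunits, so the evaluation at $g$ extends to the $\chi$-adic completion of $\C[X]$. In this completion $X$ is a square, because $\chi(0)\ne0$. Hence $g=s^2$, where $s$ is a limit of polynomials in $g$. In particular, $s$ is even and commutes with $D$ modulo $\uu^N$.

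Put $\eta=sDs^{-1}-D$, whose entries are in $\uu^N$. Since $(D+\eta)^2=D^2$, it defines a class $[\eta]\in H^{\mathrm{odd}}\otimes U_N$. Moreover,
\[
\beta^\dagger-\beta=s^2Ds^{-2}-D=\eta+s\eta s^{-1}.
\]
The matrix $s|_{u=0}$ is an even cocycle and $H$ is graded commutative, so $[s\eta s^{-1}]=[\eta]$. Therefore
\[
[\beta+\eta]=\tfrac12\left([\beta]+[\beta]^\dagger\right).
\]
As $n\le4$, we have $H^{\mathrm{odd}}=H^1\oplus H^3$. By Lemma \ref{lem:H}, $\dagger$ acts as $1$ on $H^1$ and as $-1$ on $H^3$. Thus $[\beta+\eta]\in H^1\otimes U_N$, and Lemma \ref{lem:step} c) applies to $sDs^{-1}=K(x-z,b)+\beta+\eta$.

We obtain a conjugate of $D$ which satisfies our assumption for $N+1$, while $z$ is unchanged modulo $\uu^N$. By induction and Lemma \ref{lem:step} a), the successive $z$ converge to a solution of \eqref{eq:euler}. Its Jacobian matrix at $0$ is $A(D)$, where $D$ is the deformation obtained after the first step. We conclude by Theorem \ref{teo:tau}.
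\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
Assume that $f$ satisfies \eqref{M}. A singularity of corank zero is weighted homogeneous. Otherwise, by the splitting lemma and Lemma \ref{lem:split}, we can assume that $f\in\m^3$ and $n\le4$. The result follows from Proposition \ref{prop:four} and Corollary \ref{cor:ineq}.
\end{proof}

\begin{cor}
Let $R$ be a complete isolated hypersurface singularity over $\C$ of dimension three. Then $R$ is weighted homogeneous if and only if its module of vector fields $\Der_\C(R)$ and its maximal ideal have isomorphic high syzygies.
\end{cor}

\begin{proof}
The exact sequence $0\to\Der_\C(R)\to R^4\to R\to T_f\to0$ shows that this condition is \eqref{M}.
\end{proof}

\subsection{Ordinary multiple points}

Now $n$ is arbitrary, and $f$ has multiplicity $m\ge3$ and initial form $\varphi$ with an isolated singularity. Here a grading replaces the duality argument. We give weights to $\End(\Lambda)\otimes P$ by
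\[
\operatorname{wt}(x_i)=\operatorname{wt}(u_i)=2,\qquad\operatorname{wt}(\iota_i)=m-2,\qquad\operatorname{wt}(\varepsilon_i)=2-m.
\]
All the terms of $D_0$ have weight at least $m$. Its part $\bar D_0$ of weight $m$ is a Koszul factorization of $\varphi$. By Lemma \ref{lem:H}, applied to $\varphi$ with homogeneous $c_{ij}$, the cohomology $\bar H$ of $[\bar D_0,\ ]$ is an exterior algebra on generators of weight $m-2$. Hence
\begin{equation}\label{eq:wt}
\operatorname{wt}(\bar H^p\otimes U_N)=p(m-2)+2N\ge m\qquad\text{for } p,N\ge1,
\end{equation}
with equality only when $p=N=1$.

\begin{prop}\label{prop:cone}
If $f$ satisfies \eqref{M}, then there is a matrix $A$ such that $|\det(1+A)|=\tau(f)$ and $z=Au$ is a solution of the equation \eqref{eq:euler} for $\varphi$.
\end{prop}

\begin{proof}
Let $D$ be as in Proposition \ref{prop:def}, and let $A=A(D)$. The first statement is Theorem \ref{teo:tau}. We write $D=\sum D_N$ and $F=\sum F_N$ according to the degree in $u$.

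We claim that, after conjugation by a matrix congruent to $1$ modulo $\uu$, all the terms of $D$ have weight at least $m$. Assume that this holds for $D_0,\dots,D_{N-1}$. Then all the terms of
\[
[D_0,D_N]=F_N-\sum_{0<j<N}D_jD_{N-j}
\]
have weight at least $2m$. If the lowest weight occurring in $D_N$ is less than $m$, the corresponding part of $D_N$ is therefore a cocycle for $\bar D_0$. By \eqref{eq:wt}, it is equal to $[\bar D_0,\gamma]$, where $\gamma$ is even, homogeneous for the weights, and of degree $N$ in $u$. Conjugation by $1+\gamma$ preserves $D_0,\dots,D_{N-1}$ and increases the lowest weight of $D_N$. After finitely many repetitions this weight is at least $m$. The process converges in the $\uu$-adic topology, which proves the claim.

The part $\bar D$ of weight $m$ of $D$ is now a factorization of $\varphi+\sum u_i\varphi_i$ and a deformation of $\bar D_0$. The terms which define $A(D)$ have weight $m$, so $A(\bar D)=A$. We apply Lemma \ref{lem:step} successively to $\bar D$, making all the choices homogeneous. At each step $[\beta]$ has weight $m$. By \eqref{eq:wt}, it belongs to $\bar H^1\otimes U_1$ when $N=1$, and it is zero when $N>1$. Thus the process continues at all orders and gives the solution $z=Au$.
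\end{proof}

\begin{teo}\label{teo:cone}
Assume that $f$ satisfies \eqref{M} and is not weighted homogeneous. Then there are an integer $r$, with $1\le r\le n/(m+1)$, and linear coordinates in which $\varphi$ has no term of degree exactly one in the last $r$ variables.
\end{teo}

\begin{proof}
We apply Proposition \ref{prop:W} to $\varphi$ and to the solution given by Proposition \ref{prop:cone}. We get a linear subspace $W$, of dimension $\rho$, such that
\[
\tau(f)=\mu(\varphi|_W)=(m-1)^\rho\qquad\text{and}\qquad\varphi_i|_W\in J(\varphi|_W)\ \text{ for all } i.
\]
Since $\mu(f)=(m-1)^n$ and $\mu(f)\ne\tau(f)$, the codimension $r=n-\rho$ is positive.

The initial forms of the $f_i$ are a regular sequence, so $\m^{n(m-2)+1}\subset Jf$. On the other hand, $f-\frac1m\sum x_if_i\in\m^{m+1}$. Thus $f^e\in Jf$ for $e=\lfloor n(m-2)/(m+1)\rfloor+1$. As in \cite{liu}, the filtration of $\OO_n/Jf$ by the powers of $f$ gives $\mu(f)\le e\,\tau(f)$. Therefore
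\[
1+r(m-2)\le(m-1)^r=\frac{\mu(f)}{\tau(f)}\le1+\frac{n(m-2)}{m+1},
\]
that is, $r\le n/(m+1)$.

Finally, by comparing degrees, each $\varphi_i|_W$ is a linear combination with constant coefficients of the partial derivatives of $\varphi|_W$. Hence $W$ has a linear complement $W'$ such that the derivatives of $\varphi$ in the directions of $W'$ vanish on $W$. Coordinates adapted to $\C^n=W\oplus W'$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
If $m\ge n$, there is no integer $r$ as in Theorem \ref{teo:cone}, so \eqref{M} implies that $f$ is weighted homogeneous. For $n\le4$, Theorem \ref{teoA} applies to every $\varphi$.

Let $n\ge5$ and $1\le r\le n/(m+1)$. Then $\rho=n-r\ge3n/4$, so $\rho\ge4$. The decompositions $\C^n=W\oplus W'$ with $\dim W'=r$ form a variety of dimension $2\rho r$. For each of them, the forms with no term of degree one in the coordinates of $W'$ are a linear subspace of codimension
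\[
r\binom{\rho+m-2}{m-1}\ge r\,\frac{\rho(\rho+1)}2>2\rho r.
\]
Thus the forms which satisfy the conclusion of Theorem \ref{teo:cone} have a proper Zariski closure. Its complement is the required open set.
\end{proof}

\begin{rem}\label{rem:final}
Proposition \ref{prop:def}, Theorem \ref{teo:tau} and Corollary \ref{cor:ineq} hold for any $n$. In Proposition \ref{prop:four}, the hypothesis $n\le4$ is used only to identify the odd classes fixed by $\dagger$ with $H^1$. For $n\ge5$ these classes form the larger space $H^1\oplus H^5\oplus H^9\oplus\cdots$. We do not know how to remove the higher components of $[\beta]$. Doing so would prove the conjecture for all isolated hypersurface singularities.
\end{rem}

\end{document}
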